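\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ks}{K^{\sharp}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cn}{cn}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Elementary equivalence and AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

By Elliott's theorem (\cite{Ell}) an AF algebra $A$ is determined up to isomorphism by its scaled dimension group. This consists of $G=K_0(A)$, the positive cone $G^+$, and the set $\Sigma$ of classes of projections in $A$. Carlson et al.\ (\cite{CCF}) studied these algebras in the logic of metric structures (\cite{BBHU}, \cite{Mem}). They proved that the first-order theory is a complete invariant for unital UHF algebras but not for AF algebras. They then asked which dimension groups give elementarily equivalent algebras, how $K_0(A)$ governs the nonprincipal types realized in $A$, and which invariants belong to atomic models.

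We answer these three questions for all AF algebras that have no finite-dimensional representations. The class contains every infinite-dimensional simple AF algebra, unital or not. It also contains every AF algebra of the form $A\otimes\mathcal K$, so all countable dimension groups occur.

The earlier comparisons between $A$ and $K_0(A)$ lose information in one direction or the other. Scowcroft (\cite{Sco}) related fragments of the two theories. The theory of $A\otimes\mathcal K$ is known to determine the first-order theory of the ordered group $K_0(A)$ (\cite[Theorem~3.11.1]{Mem}). De Bondt, Vaccaro, Veli\v ckovi\'c and Vignati (\cite{DVVV}) showed that unital AF algebras agree on sentences of quantifier rank $\alpha$ if their dimension groups agree on infinitary sentences of rank $\omega\cdot\alpha$.

The exact invariant turns out to be the theory of the polynomials over~$G$. Let $G^+[t_1,\dots,t_n]$ be the additive monoid of polynomials with coefficients in~$G^+$. We denote by $\Ks(A)$ the classical first-order structure whose sorts are
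\[
G^+\subseteq G^+[t_1]\subseteq G^+[t_1,t_2]\subseteq\cdots,
\]
equipped with these inclusions, with $0$ and addition, with multiplication by each of the variables, and with a predicate for $\Sigma$. A *-homomorphism acts on $\Ks$ through the coefficients.

\begin{theorem}\label{T.main}
Let $A$ and $B$ be AF algebras with no finite-dimensional representations. Then $A$ and $B$ are elementarily equivalent if and only if $\Ks(A)$ and $\Ks(B)$ are. A *-homomorphism $A\to B$ is an elementary embedding if and only if the induced map $\Ks(A)\to\Ks(B)$ is one.
\end{theorem}

For simple algebras the invariant has a familiar description. \emph{Weak second-order logic} extends first-order logic by quantifiers over natural numbers (with their arithmetic) and over finite sequences of elements of the structure.

\begin{theorem}\label{T.simple}
Two infinite-dimensional simple AF algebras are elementarily equivalent if and only if their scaled dimension groups have the same weak second-order theory.
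\end{theorem}

The harder half of these theorems is not confined to AF algebras (Theorem~\ref{T.def}), and it has the following consequences.

\begin{theorem}\label{T.rigid}
\begin{enumerate}
\item Elementarily equivalent irrational rotation algebras are isomorphic. The same holds for the unital AF algebras with dimension groups $(\bbZ+\theta\bbZ,\leq,1)$, $\theta$ irrational, although all these groups have the same first-order theory.
\item An AF algebra elementarily equivalent to an infinite-dimensional unital UHF algebra is isomorphic to it.
\item Suppose that $A$ is an infinite-dimensional simple AF algebra and that $G$, $G^+$ and $\Sigma$ can be realized as arithmetically definable subsets of some $\bbQ^n$. Then every simple AF algebra elementarily equivalent to $A$ is isomorphic to $A$.
\end{enumerate}
\end{theorem}

By (1), the first-order theory of $K_0(A)$ does not determine that of $A$, and non-isomorphic irrational rotation algebras have non-isomorphic ultrapowers. The elementarily equivalent, non-isomorphic, non-unital UHF algebras of \cite{CCF} were obtained by an indirect argument, and (3) shows that no computable example exists. In \S\ref{S.prime} we characterize the prime models in our class (Theorem~\ref{T.prime}) and find a simple unital AF algebra whose theory has no atomic model (Proposition~\ref{P.noatomic}).

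A formula has a fixed number of variables and a fixed modulus of continuity, while a polynomial has arbitrarily many coefficients. We store the coefficients as multiplicities of irreducible representations of a group with Kazhdan's property~(T). The group is chosen so that multiplication by a variable is an algebraic operation on its generators. Multiplicities are classes of projections, so errors do not accumulate as the degree grows. Two further problems have to be solved. A unital AF algebra has only a bounded amount of room for these representations (see Lemma~\ref{L.small}), and quantifiers also range over approximate representations that need not be close to true ones (see \S\ref{S.quant}).

The use of Kazhdan projections in tensor products goes back to Wassermann (\cite{Was}). Ozawa (\cite{Oz}) recently used a chain of equivalences between such projections, attached to representations of growing dimension, to prove that the hyperfinite II$_1$ factor is not quasidiagonal. That argument is the closest precedent for Lemma~\ref{L.shift}. Spectral gap was applied to the theories of tracial matrix ultraproducts by Alekseev and Thom (\cite{AT}; see also \cite{AG}). Simulating counter machines by algebraic equations is a classical technique (see \cite{KS}), and discrete groups whose first-order theory captures weak second-order logic are studied in \cite{KMS}.

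\subsection*{A remark on conventions}
AF algebras are separable, $0\in\bbN$, and `no finite-dimensional representations' means no nonzero ones. The language of C*-algebras has no constant for the unit, and its variables range over the unit ball. Nothing is lost by this, because the unit is definable when it exists and larger balls can be rescaled. We write $\phi$ for formulas about C*-algebras and $\Phi$ for classical formulas about $\Ks$. For a multi-index $k$, the coefficient of $t^k$ in a polynomial $z$ is $z_k$, and $|k|$ is the sum of the entries of $k$.

\section{Polynomials over a dimension group}\label{S.poly}

In this section $(G,G^+,\Sigma)$ is the scaled dimension group of an AF algebra. The set $\Sigma$ is hereditary and upward directed, and $G$ is a direct limit of groups $\bbZ^p$ with the coordinatewise order (see \cite{Dav}). Therefore finitely many positive elements of $G$, together with finitely many equations between them, can always be lifted to some $\bbZ^p$.

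A \emph{linear system} in the variables $t_1,\dots,t_r$ has finitely many unknowns $z_v$, a set $I_v\subseteq\{1,\dots,r\}$ for each of them, and finitely many equations
\begin{equation}\label{E.lin}
\textstyle\sum_v f_vz_v=\sum_v f'_vz_v,\qquad f_v,f_v'\in\bbN[t_1,\dots,t_r].
\end{equation}
In a \emph{solution} we require that $z_v\in G^+[t_i:i\in I_v]$. The set of solutions is defined in $\Ks$ by a formula independent of $G$. Indeed, $t_i$ does not occur in $z$ if and only if $z$ cannot be written as $z'+t_iz''$ with $z''\neq0$.

For $\Lambda\subseteq\prod_{j\leq m}\bbN[t_1,\dots,t_{n_j}]$ let $\Lambda(G)$ be the set of all finite sums
\[
\textstyle\sum_l g_l\lambda_l,\qquad g_l\in G^+,\ \lambda_l\in\Lambda.
\]
Lifting to $\bbZ^p$ shows that the set of solutions of a linear system is $\Lambda(G)$, where $\Lambda$ is the computable set of its solutions over $\bbN$. Here is a converse.

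\begin{lemma}\label{L.machine}
If $\Lambda$ is computably enumerable then there is a linear system with unknowns $x_1,\dots,x_m$ and others such that, for every $G$, a tuple $\bar x$ lies in $\Lambda(G)$ if and only if it extends to a solution. In particular $\Lambda(G)$ is defined in $\Ks$ by a formula independent of $G$.
\end{lemma}

\begin{proof}
Enumerate $\Lambda\cup\{0\}$ computably as $\lambda^0,\lambda^1,\dots$. We use counter machines. Such a machine has finitely many states and finitely many counters, each holding a natural number. Apart from the halting state there are two kinds of states. One kind adds $1$ to a specified counter and has one outgoing arrow. The other kind tests a specified counter and has two outgoing arrows. The first arrow is followed if the counter is empty. Otherwise $1$ is subtracted and the second arrow is followed.

These machines can carry out any algorithm (\cite{Min}). So there is one with counters $1,\dots,r-1$, where $r>\max(1,n_1,\dots,n_m)$, and with distinguished states $o_1,\dots,o_m$, that behaves as follows. When started with $l$ in the first counter and $0$ in the others, it eventually halts. During the run it is in state $o_j$ with the first $n_j$ counters holding $k$ exactly $(\lambda^l_j)_k$ times, for every $j$ and every $k\in\bbN^{n_j}$.

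Take an unknown $z\in G^+[t_1]$, and an unknown $z_q\in G^+[t_1,\dots,t_r]$ for each state $q$. We attach an expression $y_\alpha$ to each arrow $\alpha$. If $q$ adds $1$ to counter~$i$, its arrow gets $t_iz_q$. If $q$ tests counter $i$, we add unknowns $z'_q$ and $z''_q$, with $t_i$ not allowed in $z_q'$, and the equation $z_q=z'_q+t_iz''_q$. Its two arrows get $z'_q$ and $z''_q$, respectively. For every state $q$ impose
\[
\textstyle z_q=\delta_{q,q_0}\,z+t_r\sum_{\alpha\text{ ends at }q}y_\alpha,
\]
where $q_0$ is the initial state. By induction on the degree in $t_r$, these equations have exactly one solution for a given $z=\sum_l g_lt_1^l$. In it, the coefficient of $t^kt_r^T$ in $z_q$ is the sum of those $g_l$ for which the run on $l$ is in state $q$ with counters $k$ at time $T$. This is a polynomial because all runs halt.

Substituting $1$ for all $t_i$ with $i>n_j$ therefore turns $z_{o_j}$ into $\sum_l g_l\lambda^l_j$. Finally add unknowns $x_j\in G^+[t_1,\dots,t_{n_j}]$ and $w_{ji}\in G^+[t_1,\dots,t_r]$, and the equations
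\[
\textstyle z_{o_j}+\sum_{i>n_j}w_{ji}=x_j+\sum_{i>n_j}t_iw_{ji}.
\]
They force $x_j$ to be the result of this substitution. For that $x_j$ they can be solved, since each $(t_i^N-1)/(t_i-1)$ has nonnegative coefficients.
\end{proof}

\subsection{Fitting polynomials into the scale}

For the rest of this section we assume that the AF algebra has no finite-dimensional representations. The next lemma is the only place in the proof of Theorem~\ref{T.main} where this is used directly.

\begin{lemma}\label{L.spread}
Given $g_1,\dots,g_q\in G^+$ there is an integer $M\geq1$ with the following property. For every $R$ there are $a_1,\dots,a_p\in G^+$ and integers $n_l\geq R$ and $0\leq c_{il}\leq Mn_l$ such that
\[
\textstyle\sum_l n_la_l\in\Sigma\qquad\text{and}\qquad g_i=\sum_l c_{il}a_l\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Write the algebra as the closure of an increasing union of finite-dimensional algebras $F_j$. For some $j$ and $M$, the $g_i$ come from positive elements of $K_0(F_j)$ that are at most $M[1_{F_j}]$. For all large $j'$, every simple summand of $F_{j'}$ not annihilated by $1_{F_j}$ has size at least $R$. Otherwise infinitely many $F_{j'}$ would have a *-homomorphism into $M_R(\bbC)$ that is nonzero on $1_{F_j}$, and a limit of these along an ultrafilter would be a finite-dimensional representation. Let $n_l$ be the sizes of these summands and let $a_l$ be the classes of their minimal projections.
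\end{proof}

We introduce one more variable, $t_0$. The \emph{value} and the \emph{size} of a polynomial $z\in G^+[t_0,\dots,t_r]$ are
\[
\val(z)=z(9,t_1,\dots,t_r)\qquad\text{and}\qquad |z|=z(8,8,\dots,8)\in G^+.
\]
The size will be the amount of room that $z$ occupies in the algebra. We say that $z$ is \emph{small} if $|z|\in\Sigma$.

\begin{lemma}\label{L.small}
\begin{enumerate}
\item Every $x\in G^+[t_1,\dots,t_r]$ is the value of a small polynomial in $t_0$ and the variables that occur in $x$.
\item If $P,Q\in G^+[t_0,\dots,t_r]$ have the same value, then there are $\alpha$ and $\beta$ in $G^+[t_0,\dots,t_r]$ with $|\alpha|+|\beta|\leq|P|+|Q|$ and
\begin{equation}\label{E.carry}
P+t_0\alpha+9\beta=Q+9\alpha+t_0\beta.
\end{equation}
Conversely, \eqref{E.carry} implies that $\val(P)=\val(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{L.spread} to the nonzero coefficients $x_k$, and let $K$ be the sum of the corresponding numbers $8^{|k|}$. Choose $N$ with $KM(8/9)^N\leq1/2$ and take $R\geq 2K9^N$. Write $c_{kl}=9^Nu_{kl}+v_{kl}$ with $0\leq v_{kl}<9^N$. Then
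\[
\textstyle z=\sum_{k,l}(u_{kl}t_0^N+v_{kl})t^ka_l
\]
has value $x$. The coefficient of $a_l$ in $|z|$ is at most $K((8/9)^NMn_l+9^N)\leq n_l$, so $z$ is small.

(2) By lifting to $\bbZ^p$ and treating the coordinates separately we may assume that $G=\bbZ$. Write $Q-P=(t_0-9)f$, and let $\alpha$ and $\beta$ be the positive and negative parts of $f$. Then \eqref{E.carry} holds. Let $\|f\|=\sum_k8^{|k|}|f_k|$, which is $|\alpha|+|\beta|$. From $9f=t_0f+P-Q$ we get $9\|f\|\leq8\|f\|+|P|+|Q|$, as required. For the converse put $t_0=9$.
\end{proof}

We shall also need to recognize a polynomial by tests that involve only five elements of $\Sigma$ at a time. Fix $n$ and a computable enumeration $(k(\nu),M(\nu))$, for $\nu\geq1$, of $\bbN^n\times\bbN$. Let $\Theta$ be the computable set of all tuples
\[
(x,1,\nu,\nu^2,y,y')
\]
such that $x\in\bbN[t_1,\dots,t_n]$, $\nu\geq 1$, $y,y'\in\bbN$ and $x_{k(\nu)}=M(\nu)y+y'$. For $x\in G^+[t_1,\dots,t_n]$ let
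\[
T(x)=\{\bar g\in\Sigma^5:(x,\bar g)\in\Theta(G)\}.
\]

\begin{lemma}\label{L.test}
Every $T(x)$ is nonempty, and $T(x)\subseteq T(x')$ implies $x=x'$.
\end{lemma}

\begin{proof}
Fix $k\in\bbN^n$. Let $M$ be given by Lemma~\ref{L.spread} for the coefficients of $x$. Choose $\nu$ with $(k(\nu),M(\nu))=(k,M)$ and take $R\geq\max(M,\nu^2)$. Then $x=\sum_lx^la_l$, where $x^l\in\bbN[t_1,\dots,t_n]$ has coefficients at most $Mn_l$. Write $x^l_k=My_l+y_l'$ with $0\leq y'_l<M$, and let
\[
\textstyle\bar g=\sum_l(1,\nu,\nu^2,y_l,y'_l)\,a_l.
\]
The five coefficients of $a_l$ are at most $n_l$, and so $\bar g\in T(x)$.

Suppose that also $\bar g\in T(x')$. Write $(x',\bar g)$ as a combination of elements of $\Theta$ with nonzero coefficients $a'_j\in G^+$, and let $\nu_j$ be the parameters of these elements. Then
\[
\textstyle\sum_j(\nu_j-\nu)^2a'_j=g_3-2\nu g_2+\nu^2g_1=0.
\]
Hence all $\nu_j$ are equal to $\nu$, and $x'_k=Mg_4+g_5=x_k$.
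\end{proof}

\section{Kazhdan projections and definability}\label{S.def}

Let $V(A)$ denote the Murray--von Neumann semigroup of $A$. We call a C*-algebra $A$ \emph{admissible} if it is exact and $V(A)$, together with the set of classes of projections in $A$, is isomorphic to the pair $(G^+,\Sigma)$ of some AF algebra with no finite-dimensional representations. Then $\Ks(A)$ is defined, and all of \S\ref{S.poly} applies to it. This section is devoted to the following result.

\begin{thm}\label{T.def}
For every formula $\Phi(v_1,\dots,v_m)$ with free variables of sort $G^+$, where $m\geq0$, there is a formula $\phi(x_1,\dots,x_m)$ such that for every admissible $A$ and all projections $p_1,\dots,p_m\in A$,
\[
\phi(p_1,\dots,p_m)^A=
\begin{cases}
0&\text{if }\Ks(A)\models\Phi([p_1],\dots,[p_m]),\\
1&\text{otherwise.}
\end{cases}
\]
\end{thm}

By a \emph{predicate} we mean a limit of formulas that is uniform over the unit balls of all C*-algebras. The norm of a matrix over $A$ is a predicate of its entries. Predicates are closed under suprema and infima over projections, over systems of matrix units, and over contractive or self-adjoint contractive matrices of a fixed size (\cite[Chapter~3 and \S4.2]{Mem}). It suffices to find a predicate as in Theorem~\ref{T.def}. One can then approximate it within $1/4$ by a formula and round the result with a continuous function.

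\subsection{A self-similar Kazhdan group}

Let $H_k=(\bbC^8)^{\otimes k}$ for $k\geq0$, so that $H_{k+1}=\bbC^8\otimes H_k$. Dropping the first coordinate defines a *-homomorphism
\[
\textstyle\psi\colon\prod_kB(H_k)\to M_8\otimes\prod_kB(H_k),\qquad \psi((a_k)_k)=(a_{k+1})_k.
\]

\begin{lemma}\label{L.group}
There is a group $\Gamma\subseteq\prod_kB(H_k)$ of real orthogonal matrices, generated by finitely many involutions, with the following properties.
\begin{enumerate}
\item $\Gamma$ has property (T).
\item $\psi$ maps the linear span of $\Gamma$ onto $M_8\otimes\operatorname{span}\Gamma$.
\item There are $X,Z\in\Gamma$ such that $\psi(X)$ and $\psi(Z)$ anticommute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_k=\bbF_2^k$, with basis $e_1,\dots,e_k$, the standard bilinear form, and the convention that $e_j=0$ for $j>k$. Let $\cR$ be the unital subring of $\prod_k\operatorname{End}(W_k)$ generated by the shift $J\colon e_j\mapsto e_{j+1}$ and its transpose $J^T$. Identify $H_k$ with $\ell^2(W_k^3)$, so that the decomposition $H_{k+1}=\bbC^8\otimes H_k$ comes from splitting off the first coordinate of $W_{k+1}$.

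We write the points of $W_k^3$ as $(w_1,w_2,w_3)$. For $u\in\cR$ and distinct $a,b\in\{1,2,3\}$ define involutions in $\prod_kB(H_k)$ as follows:
\begin{align*}
E_{ab}(u)&\text{ is the permutation matrix of }w_a\mapsto w_a+uw_b,\\
X_a(u)&\text{ is the permutation matrix of }w_a\mapsto w_a+ue_1,\\
Z_a(u)&\text{ is multiplication by }(-1)^{\langle ue_1,w_a\rangle}.
\end{align*}
Each of these turns sums in $\cR$ into products. Let $\Gamma$ be the group that they generate. The Fourier transform normalizes $\Gamma$, since it interchanges $X_a(u)$ with $Z_a(u)$ and $E_{ab}(u)$ with $E_{ba}(u^T)$. For distinct $a,b,c$ we have
\[
[E_{ab}(u),E_{bc}(u')]=E_{ac}(uu'),\qquad [E_{ab}(u),X_b(u')]=X_a(uu').
\]
It follows that $\Gamma$ is generated by the elements $X_a=X_a(1)$, $Z_a=Z_a(1)$, and $E_{ab}(u)$ for $u\in\{1,J,J^T\}$.

(1) Let $\EL_n(\cR)$ be the group generated by the elementary matrices. For every finitely generated unital ring $\cR$, the group $\EL_3(\cR)$ has property (T) (Ershov and Jaikin-Zapirain, \cite{EJ}) and the pair $(\EL_2(\cR)\ltimes\cR^2,\cR^2)$ has relative property~(T) (Kassabov, \cite{Kas}). We combine these facts by bounded generation, as in \cite{Sha}.

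Consider an asymptotically invariant sequence of unit vectors in a unitary representation of $\Gamma$. By the quoted results it is asymptotically invariant \emph{uniformly} on the subgroup $E$ generated by all $E_{ab}(u)$, and on each $X_a(\cR)$. By Fourier symmetry the same holds on each $Z_a(\cR)$.

The elements $c(u)=[X_1(u),Z_1]$ are sequences of signs and form a central subgroup, and $[X_a(u),Z_a(u')]=c(u'^Tu)$. The group $E$ normalizes both $\prod_aX_a(\cR)$ and $\prod_aZ_a(\cR)$. Hence every element of $\Gamma$ has the form
\[
\textstyle c(u)\,\prod_aX_a(u_a)\,\prod_aZ_a(u'_a)\,g\qquad\text{with }g\in E,
\]
which is a product of eleven elements of the above subgroups. So our sequence is asymptotically invariant uniformly on $\Gamma$. For a late enough term, the vector of least norm in the closed convex hull of its orbit is nonzero and fixed.

(2) Let $\mathsf X_a,\mathsf Z_a\in M_8$ be the components of $X_a,Z_a$ on $H_1$. They are the Pauli matrices, and they generate $M_8$. We have
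\begin{align*}
\psi(X_a)&=\mathsf X_a\otimes1,&\psi(X_a(J))&=1\otimes X_a,\\
\psi(Z_a)&=\mathsf Z_a\otimes1,&\psi(Z_a(J))&=1\otimes Z_a.
\end{align*}
For commuting self-adjoint unitaries $U$ and $U'$ let $\cn(U,U')$ be the involution $\frac12(1+U)+\frac12(1-U)U'$. On $W_{k+1}=\bbF_2\oplus W_k$ we have $J(\xi,w)=(0,\xi e_1+Jw)$ and $J^T(\xi,w)=(\langle e_1,w\rangle,J^Tw)$, also when $k=0$. Therefore
\begin{align*}
\psi(E_{ab}(1))&=\cn(\mathsf Z_b\otimes1,\mathsf X_a\otimes1)\,(1\otimes E_{ab}(1)),\\
\psi(E_{ab}(J))&=\cn(\mathsf Z_b\otimes1,1\otimes X_a)\,(1\otimes E_{ab}(J)),\\
\psi(E_{ab}(J^T))&=\cn(1\otimes Z_b,\mathsf X_a\otimes1)\,(1\otimes E_{ab}(J^T)).
\end{align*}
So the image of $\operatorname{span}\Gamma$ is a subalgebra of $M_8\otimes\operatorname{span}\Gamma$. It contains $M_8\otimes1$, $1\otimes X_a$ and $1\otimes Z_a$. Hence it contains the $\cn$ factors above, and hence $1\otimes g$ for all the generators $g$.

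(3) Take $X_1$ and $Z_1$.
\end{proof}

Let $\cA$ be the C*-algebra generated by $\Gamma$. By (2) and induction on $k$, its representation $\pi_k$ on $H_k$ is irreducible. The representation $\pi_0$ is trivial on $\Gamma$.

\subsection{Codes}

Fix $r$, let $\Delta=\Gamma^{r+1}$, and let $\cB$ be the minimal tensor product of $r+1$ copies of $\cA$. The factors are indexed by $0,\dots,r$. For $k\in\bbN^{r+1}$ let $\pi_k=\bigotimes_i\pi_{k_i}$, acting on a space $H_k$ of dimension $8^{|k|}$. These representations are irreducible and pairwise inequivalent. Applying $\psi$ to the $i$-th factor gives a surjection $\psi_i\colon\cB\to M_8\otimes\cB$. The algebra $\cB$ is closed under the matrix transpose, $g^T=g^{-1}$ for $g\in\Delta$, and $\psi_i$ commutes with the transpose.

For a *-homomorphism $\rho\colon\cB\to D$, not necessarily unital, define
\[
t_i\rho=(\id\otimes\rho)\circ\psi_i\colon\cB\to M_8\otimes D.
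\]
Then $t_i\pi_k=\pi_{k+\mathbf e_i}$, where $\mathbf e_i$ is the $i$-th unit vector. By iterating (in a fixed order) and taking direct sums we define $f\rho$ for every $f\in\bbN[t_0,\dots,t_r]$. We say that $\rho$ is \emph{$i$-trivial} if $\rho(g)=\rho(1)$ for all $g$ in the $i$-th factor of $\Delta$.

Let $S\subseteq\Delta$ consist of $1$ and the generating involutions of all the factors. Since $\Delta$ has property (T), there is $\kappa\in(0,1)$ such that in every unitary representation the average of $S$ has spectrum in $[-1,\kappa^2]\cup\{1\}$ (see \cite[\S12.1]{BO}). Fix $\eta\in(\kappa,1)$.

Suppose that $\rho,\sigma\colon\cB\to B(H)$ have commuting ranges and that $\sigma$ is unital. Then $g\mapsto\rho(g)\sigma(g)$ is a unitary representation of $\Delta$ on $\rho(1)H$. Let $P(\rho,\sigma)$ be the projection onto its fixed vectors. The number $\eta$ is not in the spectrum of $|S|^{-1}\sum_{s\in S}\rho(s)\sigma(s)$, and $P(\rho,\sigma)$ is the spectral projection of this operator for $(\eta,1]$.

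\begin{lemma}\label{L.shift}
Let $t_i\rho$ and $t_i\sigma$ act through two different copies of $\bbC^8$.
\begin{enumerate}
\item $P(t_i\rho,t_i\sigma)=\omega\otimes P(\rho,\sigma)$, where $\omega\in M_8\otimes M_8$ is a projection of rank one.
\item If $\sigma$ is $i$-trivial then $P(t_i\rho,\sigma)=0$. If $\rho$ is $i$-trivial then $P(\rho,t_i\sigma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vector $\xi$ is in the range of $P(\rho,\sigma)$ if and only if $\rho(g)\xi=\sigma(g^{-1})\xi$ for all $g\in\Delta$. Equivalently, $\rho(a)\xi=\sigma(a^T)\xi$ for all $a\in\cB$. Since $\psi_i$ is onto and commutes with the transpose, $\xi$ is in the range of $P(t_i\rho,t_i\sigma)$ if and only if
\[
(m\otimes1\otimes\rho(a))\xi=(1\otimes m^T\otimes\sigma(a^T))\xi\qquad\text{for all }m\in M_8,\ a\in\cB.
\]
The case $a=1$ says that $\xi=\Omega\otimes\zeta$, where $\Omega=\sum_{j\leq8}\delta_j\otimes\delta_j$ and $\zeta\in\rho(1)H$. The remaining cases then say exactly that $\zeta$ is in the range of $P(\rho,\sigma)$.

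(2) By Lemma~\ref{L.group}~(3), a vector in the range of either projection is fixed by two anticommuting operators.
\end{proof}

Let $b=(b_s)_{s\in S}$ be a tuple of self-adjoint contractions in a C*-algebra $D$. In the rest of this section `tuple' always has this meaning. For $k\in\bbN^{r+1}$ let
\[
\textstyle h_k(b)=|S|^{-1}\sum_{s\in S}b_s\otimes\pi_k(s)\in D\otimes B(H_k).
\]
We call $b$ a \emph{code} if $\eta$ is not in the spectrum of any $h_k(b)$. In this case $\mu_k(b)\in V(D)$ denotes the class of the spectral projection of $h_k(b)$ for $(\eta,1]$.

The following estimate is of a kind familiar from the theory of quantum expanders (cf.\ \cite{Pis}).

\begin{lemma}\label{L.finite}
If $D$ is exact and $b$ is a code in $D$, then $\mu_k(b)=0$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
Represent $D$ faithfully on $H$ and let $0<\e<\eta-\kappa$. By exactness there are completely positive contractions $D\to M_n\to B(H)$ whose composition moves each $b_s$ by less than $\e$ (\cite[Theorem~3.9.1]{BO}). Let $x$ be the image of $b$ in~$M_n$. It suffices to prove that $h_k(x)\leq(\kappa^2+n8^{-|k|})^{1/2}$.

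Regard a unit vector in $\bbC^n\otimes H_k$ as an $n\times8^{|k|}$ matrix $Y$ with $\|Y\|_2=1$, and let $Y=UQ$ be its polar decomposition. Write $u_s=\pi_k(s)$, which is a real symmetric matrix. Then
\[
\langle(x_s\otimes u_s)Y,Y\rangle=\Tr(x_sYu_sY^*)=\Tr\bigl(Q^{1/2}U^*x_sUQ^{1/2}\cdot Q^{1/2}u_sQ^{1/2}\bigr).
\]
By H\"older's inequality the first factor has Hilbert--Schmidt norm at most $1$. So the absolute value of this expression is at most $\Tr(u_sQu_sQ)^{1/2}$.

Conjugation by $\pi_k$ fixes only the scalars, and the projection of $Q$ to the scalars has squared norm $\Tr(Q)^28^{-|k|}$. Since $Q$ has rank at most $n$, we have $\Tr(Q)^2\leq n$. Therefore
\[
\textstyle\langle h_k(x)Y,Y\rangle^2\leq|S|^{-1}\sum_s\Tr(u_sQu_sQ)\leq\kappa^2+n8^{-|k|}.\qedhere
\]
\end{proof}

Now let $A$ be admissible and let $D=M_C(A)$. A code $b$ in $D$ determines a polynomial
\[
\textstyle\mu(b)=\sum_k\mu_k(b)t^k\in G^+[t_0,\dots,t_r].
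\]
The \emph{value} of $b$ is $\val(b)=\val(\mu(b))$.

Given $z\in G^+[t_0,\dots,t_r]$, suppose that $\iota_k\colon B(H_k)\to D$ are *-homomorphisms with orthogonal ranges and that $\iota_k$ sends minimal projections to projections of class $z_k$. We then call $\rho=\sum_k\iota_k\circ\pi_k$ a \emph{standard homomorphism} for $z$, and $b=(\rho(s))_{s\in S}$ a \emph{standard code} for $z$. Since the $\pi_k$ are real, Schur's lemma gives $\mu(b)=z$. The following facts are immediate from the definitions.
\begin{itemize}
\item If $|z|\leq Ce$ for some $e\in\Sigma$ then $z$ has a standard code in $M_C(A)$. It has one in $A$ if and only if it is small.
\item If $\rho$ is standard for $z$ then $f\rho$ is standard for $fz$.
\item Two standard homomorphisms for the same polynomial are conjugate by a partial isometry.
\item For a projection $p$, the constant tuple $(p)_{s\in S}$ is a standard code for the constant polynomial $[p]$. We denote this tuple by $p$ as well.
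\end{itemize}

The point of the next lemma is that one tolerance controls the coefficients of all degrees.

\begin{lemma}\label{L.robust}
For every linear system in $t_0,\dots,t_r$ with unknowns $z_v$, and every $C\geq1$, there is a $[0,1]$-valued predicate $\chi$ of tuples $b_v$ in $M_C(A)$ such that the following hold for all admissible $A$.
\begin{enumerate}
\item If $\chi(\bar b)<1$ then all $b_v$ are codes and $(\mu(b_v))_v$ is a solution.
\item If the $b_v$ are standard codes for a solution then $\chi(\bar b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a contractive rectangular matrix $w$ for each equation, and consider the following requirements.
\begin{enumerate}
\item[(a)] The map $s\mapsto b_{v,s}$ extends to a *-homomorphism $\rho_v$ on $\cB$.
\item[(b)] The map $\rho_v$ is $i$-trivial for all $i\notin I_v$.
\item[(c)] For each equation \eqref{E.lin}, with $\rho=\bigoplus_vf_v\rho_v$ and $\rho'=\bigoplus_vf'_v\rho_v$, we have $w^*w=\rho(1)$ and $w\rho(s)w^*=\rho'(s)$ for all $s\in S$.
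\end{enumerate}
Requirement (a) says that $\|f(b_v)\|\leq\|f((s)_{s\in S})\|$ for all *-polynomials $f$ over $\bbQ+i\bbQ$ without constant term. Given (a), and by Lemma~\ref{L.group}~(2), requirements (b) and (c) are finitely many polynomial identities. So (a)--(c) amount to the vanishing of a sequence of nonnegative predicates $\chi_j(\bar b,\bar w)$. We claim that
\[
\textstyle\chi(\bar b)=\min\bigl(1,\ n\inf_{\bar w}\max_{j\leq n}\chi_j(\bar b,\bar w)\bigr)
\]
works for some $n$. By the facts listed above, (2) holds for every $n$.

Suppose that (1) fails for every $n$, as witnessed by $\bar b^n$ and $\bar w^n$ over $D_n=M_C(A_n)$. By Lemma~\ref{L.finite} each failure occurs at a single index $k(n)$, in one of three ways. Either $\eta$ is in the spectrum of some $h_{k(n)}(b^n_v)$, or $t^{k(n)}$ occurs in some $\mu(b_v^n)$ and contains a forbidden variable, or the coefficients of $t^{k(n)}$ on the two sides of some equation differ.

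Let $\cU$ be a nonprincipal ultrafilter on $\bbN$. In $D=\prod_\cU D_n$ the requirements (a)--(c) hold exactly, and we obtain *-homomorphisms $\rho_v\colon\cB\to D$.

Consider any *-homomorphism $\rho\colon\cB\to M_d(D)$ and any sequence $\ell=(\ell(n))_n$ in $\bbZ^{r+1}$. We define an element $m(\rho,\ell)$ of the ultraproduct of the semigroups $V(D_n)$. If $\ell(n)$ has a negative entry for $\cU$-many $n$, let $m(\rho,\ell)=0$. Otherwise let $\sigma_\ell$ be the ultraproduct of the representations $\pi_{\ell(n)}$. It commutes with $\rho$ inside $\prod_\cU(M_d(\widetilde D_n)\otimes B(H_{\ell(n)}))$, where $\widetilde D_n$ is the unitization. The projection $P(\rho,\sigma_\ell)$ is represented by a sequence of projections in $M_d(D_n)\otimes B(H_{\ell(n)})$, and $m(\rho,\ell)$ is the sequence of their classes.

The element $m(\rho,\ell)$ is additive under direct sums and is invariant under conjugation as in (c). Lemma~\ref{L.shift} gives
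\[
m(t_i\rho,\ell)=m(\rho,\ell-\mathbf e_i).
\]
Here part (1) is used when $\ell(n)_i\geq1$ and part (2) when $\ell(n)_i=0$, for $\cU$-many~$n$. For $k=(k(n))_n$, requirement (c) therefore yields
\[
\textstyle\sum_{v,j}(f_v)_j\,m(\rho_v,k-j)=\sum_{v,j}(f'_v)_j\,m(\rho_v,k-j),
\]
and these sums are finite. By (b) and Lemma~\ref{L.shift}~(2), we also have $m(\rho_v,k)=0$ if $i\notin I_v$ and $k(n)_i\geq1$ for $\cU$-many $n$.

Finally, for a nonnegative $\ell$ the element represented by $(h_{\ell(n)}(b^n_v))_n$ does not have $\eta$ in its spectrum. Hence the same is true of $h_{\ell(n)}(b_v^n)$ for $\cU$-many~$n$, and the spectral projections of these operators for $(\eta,1]$ represent $P(\rho_v,\sigma_\ell)$. So for $\cU$-many $n$ none of the three failures occurs at $k(n)$, a contradiction.
\end{proof}

\begin{lemma}\label{L.cone}
Let $\Lambda$ be computably enumerable. For all large enough $r$ there is a $[0,1]$-valued predicate $\chi_\Lambda(b_1,\dots,b_m)$ of tuples in $A$ such that the following hold for all admissible $A$.
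\begin{enumerate}
\item If $\chi_\Lambda(\bar b)<1$ then all $b_j$ are codes and $(\val(b_j))_j\in\Lambda(G)$.
\item If the $b_j$ are standard codes and $(\val(b_j))_j\in\Lambda(G)$ then $\chi_\Lambda(\bar b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the system given by Lemma~\ref{L.machine}. It can be regarded as a system in $t_1,\dots,t_r$ for every large $r$. Let $C\geq1$ bound the numbers $\sum_v(f_v+f_v')(8,\dots,8)$ for all of its equations. Modify the system by allowing $t_0$ in every unknown and by replacing each equation $P=Q$ with \eqref{E.carry}, using two new unknowns $\alpha$ and $\beta$ each time. Apply Lemma~\ref{L.robust} to the modified system. Let $\chi_\Lambda$ be the infimum of $\chi$ over all tuples except $b_1,\dots,b_m$, which correspond to $x_1,\dots,x_m$ and are taken in the corner $A\subseteq M_C(A)$.

The values of a solution of the modified system solve the original one, and this proves (1).

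For (2), extend $(\val(b_j))_j$ to a solution of the original system. The polynomials $\mu(b_j)$ are small, and by Lemma~\ref{L.small}~(1) the other members of the solution are values of small polynomials too. Let $e\in\Sigma$ bound the sizes of all these small polynomials. Lemma~\ref{L.small}~(2) completes them to a solution of the modified system in which all sizes are at most $Ce$. The additional members of this solution have standard codes in $M_C(A)$, so $\chi_\Lambda(\bar b)=0$.
\end{proof}

\subsection{Quantifying over codes}\label{S.quant}

Part (2) of Lemma~\ref{L.cone} applies only to standard codes, and we do not claim that they form a definable set. Instead we single out the codes that pass a maximal set of the tests from Lemma~\ref{L.test}. Each of these can be exchanged for a standard code with the same value.

\begin{proof}[Proof of Theorem~\ref{T.def}]
Choose $n$ such that all sorts used in $\Phi$ are contained in $G^+[t_1,\dots,t_n]$. We may assume that all variables of $\Phi$ range over this set, and that each atomic subformula has the form $x\in\Sigma$ or $\bar x\in\Lambda(G)$ with $\Lambda$ computable. Fix $r\geq n$ large enough for Lemma~\ref{L.cone} to apply to these finitely many $\Lambda$ and to $\Theta$.

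Call a code in $A$ \emph{proper} if its value is in $G^+[t_1,\dots,t_n]$. By Lemma~\ref{L.small}~(1), every element of this set is the value of a standard code in $A$. For a tuple $b$ and projections $\bar p=(p_1,\dots,p_5)$ let $\tau(b,\bar p)=\chi_\Theta(b,\bar p)$. By Lemma~\ref{L.cone}:
\begin{enumerate}
\item[(i)] If $\tau(b,\bar p)<1$ then $b$ is a proper code and $[\bar p]\in T(\val(b))$.
\item[(ii)] If $c$ is a proper standard code then $\tau(c,\bar p)$ is $0$ when $[\bar p]\in T(\val(c))$ and is $1$ otherwise.
\end{enumerate}
Define $[0,1]$-valued predicates
\begin{align*}
\delta(b,c)&=\textstyle\sup_{\bar p}\max(0,\ \tau(c,\bar p)-\tau(b,\bar p)),\\
\gamma(b)&=\textstyle\sup_c\max(0,\ \delta(c,b)-\delta(b,c)),
\end{align*}
where $c$ ranges over all tuples. From (i), (ii) and Lemma~\ref{L.test} we obtain:
\begin{enumerate}
\item[(iii)] If $b$ is a proper code and $c$ is a standard code with the same value, then $\delta(b,c)=0$.
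\item[(iv)] If $\tau(c,\bar p)<1$ whenever $[\bar p]\in T(x)$, then $c$ is a code with value $x$.
\end{enumerate}

We claim that $\gamma(b)=0$ for every proper standard code $b$. Let $c$ be any tuple. If $\delta(b,c)=1$ then $c$ contributes $0$ to the supremum. If $\delta(b,c)<1$ then (ii) and (iv) show that $c$ is a code with the same value as $b$. Then $\delta(c,b)=0$ by (iii), and the claim follows.

Call a tuple $b$ \emph{good} if $\gamma(b)<1/2$. A good tuple is a proper code. Otherwise $\tau(b,\cdot)$ would be identically $1$, and any proper standard code $c$ would give $\delta(b,c)=0$ and $\delta(c,b)=1$.

Let $b$ be good with value $x$, and let $c_0$ be a standard code with value $x$. By (iii) we have $\delta(c_0,b)\leq\gamma(b)$. By (ii) this means that $\tau(b,\bar p)<1/2$ whenever $[\bar p]\in T(x)$. Together with (iv) this gives:
\begin{enumerate}
\item[(v)] If $b$ is good and $\delta(b,c)<1/2$, then $c$ is a code with the same value as~$b$.
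\end{enumerate}

We now assign to each subformula $\Psi$ of $\Phi$ a $[0,1]$-valued predicate $\widehat\Psi$. On good tuples it will be $0$ if $\Psi$ holds of their values, and $1$ otherwise. To $\bar x\in\Lambda(G)$ and to $x\in\Sigma$ we assign
\[
\textstyle\min\bigl(1,\inf_{\bar c}\max(\chi_\Lambda(\bar c),\,2\max_j\delta(b_j,c_j))\bigr)
\quad\text{and}\quad
\min\bigl(1,\inf_p2\delta(b,p)\bigr),
\]
where $p$ ranges over projections. If the atomic formula is true, then standard codes witness the value $0$, by (iii) and Lemma~\ref{L.cone}~(2). If the value is less than~$1$, then the formula is true, by (v) and Lemma~\ref{L.cone}~(1).

Negation is translated by $1-\widehat\Psi$ and conjunction by $\max$. To $\exists x\,\Psi$ we assign
\[
\textstyle\inf_b\max\bigl(\min(1,2\gamma(b)),\ \widehat\Psi(b,\dots)\bigr).
\]
If there is a witness, then a standard code with that value makes this expression $0$. If there is none, then every $b$, good or not, contributes $1$.

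Projections are proper standard codes and hence good. So $\widehat\Phi(p_1,\dots,p_m)$ is as required.
\end{proof}

\section{Proofs of Theorems~\ref{T.main}, \ref{T.simple} and~\ref{T.rigid}}\label{S.proofs}

We first translate in the opposite direction. As in \cite{DVVV}, this rests on the existence and uniqueness statements behind Elliott's theorem, and it works for all AF algebras.

Let $F=\bigoplus_{l\leq p}M_{d_l}(\bbC)$, with matrix units $\bar e=(e^{(l)}_{ij})$. We allow $F=0$. For a *-homomorphism $\iota$ from $F$ into an AF algebra $A$ let
\[
[\iota]=([\iota(e^{(1)}_{11})],\dots,[\iota(e^{(p)}_{11})]).
\]
A tuple $\bar g$ in $G^+$ has this form if and only if $\sum_ld_lg_l\in\Sigma$. Moreover, $[\iota]$ determines $\iota$ up to conjugation by a unitary in the unitization of $A$ (see \cite[Chapter~IV]{Dav}).

\begin{prop}\label{P.back}
For every $F$, every formula $\phi(\bar x)$ and every $\e>0$ there are formulas $\Phi_1,\dots,\Phi_q$ and reals $c_1,\dots,c_q$ with the following property. If $A$ is an AF algebra and $\iota\colon F\to A$ is a *-homomorphism, then $[\iota]$ satisfies exactly one $\Phi_j$ in $\Ks(A)$, and for this $j$ we have $|\phi(\iota(\bar e))^A-c_j|\leq\e$.
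\end{prop}

\begin{proof}
An \emph{$n$-pattern} $m$ is a number $d(m)\geq1$ together with $n$ contractive $d(m)\times d(m)$ matrices over $\bbQ+i\bbQ$. Identify the $n$-patterns with natural numbers in a computable way, and write $t$ for $t_1$. Call $z=\sum_mz_mt^m\in G^+[t]$ \emph{realizable} if $\sum_md(m)z_m\in\Sigma$. This property is definable, by Lemma~\ref{L.machine} applied to the set of pairs $(t^m,d(m))$.

Given a realizable $z$, choose $\jmath\colon\bigoplus_{z_m\neq0}M_{d(m)}(\bbC)\to A$ with $[\jmath]=(z_m)$. We call the $n$-tuple $\bar a=\jmath(\bigoplus m)$ a \emph{realization} of $z$. All realizations are conjugate, so we may write $\phi(z)$ for $\phi(\bar a)^A$. Say that $\phi$ is \emph{approximable} if the function $z\mapsto\phi(z)$ is a uniform limit of functions with finitely many values and definable level sets, where the values and the defining formulas do not depend on $A$. We prove by induction that every formula is approximable.

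Let $f$ be a *-polynomial over $\bbQ+i\bbQ$ and let $c>0$ be rational. Then $\|f(\bar a)\|<c$ if and only if $z\in\Lambda(G)$, where $\Lambda=\{t^m:\|f(m)\|<c\}$. This set is computably enumerable, so Lemma~\ref{L.machine} shows that $\|f\|$ is approximable. Approximability is preserved by uniform limits and by continuous connectives.

For the quantifiers, let $\Lambda$ consist of the pairs $(t^{m_1}+\dots+t^{m_k},t^{m'})$ of the following kind. Here $k\geq0$, the $m_j$ are $n$-patterns, $m'$ is an $(n+1)$-pattern with $d(m')\geq\sum_jd(m_j)$, and the first $n$ matrices of $m'$ are the block diagonal matrices $m_1\oplus\dots\oplus m_k\oplus0$. If $(z,z')\in\Lambda(G)$ and $z'$ is realizable, then the first $n$ entries of a realization of $z'$ realize $z$.

Conversely, let $\bar a$ realize $z$ by means of $\jmath$, and let $a'\in A$ be a contraction. There is a finite-dimensional subalgebra of $A$ that includes the range of $\jmath$ and contains a contraction $a''$ as close to $a'$ as we wish (see \cite[\S III.3]{Dav}). Choose its matrix units so that $\jmath$ has standard block diagonal form in each summand, and perturb $a''$ so that its entries are in $\bbQ+i\bbQ$. Each summand now determines an element of $\Lambda$. Weighting these elements by the classes of the minimal projections gives $(z,z')\in\Lambda(G)$ such that $(\bar a,a'')$ realizes $z'$. Therefore
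\[
\textstyle(\inf_y\phi)(z)=\inf\{\phi(z'):z'\text{ is realizable and }(z,z')\in\Lambda(G)\}.
\]
The infimum on the right is over a nonempty definable set. So $\inf_y\phi$ is approximable if $\phi$ is, and the same holds for $\sup_y\phi$.

Finally, let $m_l$ be the component of $\bar e$ in the $l$-th summand of $F$. If $[\iota]=\bar g$ then $\iota(\bar e)$ realizes $\sum_lg_lt^{m_l}$, which is a fixed term in $\bar g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
AF algebras are exact, so $A$ and $B$ are admissible. The first assertion follows from Theorem~\ref{T.def} with $m=0$ and Proposition~\ref{P.back} with $F=0$.

Let $\alpha\colon A\to B$ be a *-homomorphism. If $\alpha$ is elementary, then by Theorem~\ref{T.def} the induced map preserves all formulas on tuples from $\Sigma$. Every element of $\Ks(A)$ is a term in elements of $\Sigma$, so the induced map is elementary.

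If the induced map is elementary, then by Proposition~\ref{P.back} the map $\alpha$ preserves the type of every $\iota(\bar e)$. Hence it preserves the type of every tuple from a finite-dimensional subalgebra. Such tuples are dense and formulas are continuous, so $\alpha$ is elementary.
\end{proof}

The group $G$ is \emph{simple} if every nonzero positive element is an order unit. This happens exactly when the AF algebra is simple. Theorem~\ref{T.simple} follows at once from Theorem~\ref{T.main} and the next lemma.

\begin{lemma}\label{L.wso}
Simplicity of $G$ is expressed by a sentence about $\Ks$. For nonzero simple $G$, the same sentences and the same relations on $G^+$ are expressible in $\Ks$ and in the weak second-order logic of $(G,G^+,\Sigma)$. The translations do not depend on $G$.
\end{lemma}

\begin{proof}
Let $\Lambda_0=\{(m,m'):m,m'\geq1\}$. Lifting to $\bbZ^p$ shows that $(g,g')\in\Lambda_0(G)$ if and only if each of $g,g'$ is at most a multiple of the other. This proves the first assertion.

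A computable enumeration of the monomials turns polynomials into finite sequences, and the operations of $\Ks$ are then weak second-order definable. It remains to interpret arithmetic and finite sequences in $\Ks$.

Let $\Lambda_1=\{(mt^i,m't^i):m,m'\geq1,\ i\in\bbN\}$. By simplicity, $(x,x')\in\Lambda_1(G)$ if and only if $x$ and $x'$ have the same support. The support of $x$ is included in that of $x'$ if and only if $x+x'$ and $x'$ have the same support. So the nonzero monomials are definable, and we identify $\bbN$ with the set of nonzero monomials modulo having the same support. Addition and multiplication on $\bbN$ are defined by the sets $\{(t^i,t^j,t^{i+j}):i,j\in\bbN\}$ and $\{(t^i,t^j,t^{ij}):i,j\in\bbN\}$, via Lemma~\ref{L.machine}.

The map $x\mapsto x(1)$ is defined in the same way by $\{(t^i,1):i\in\bbN\}$. The relation $x_i=g$ says that $x=x'+x''$, where the support of $x'$ is included in $\{i\}$, the support of $x''$ omits $i$, and $x'(1)=g$. A finite sequence in $G$ is now given by its length and a difference of two elements of $G^+[t]$.
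\end{proof}

Note that finite sums, and with them the multiplication $\bbZ\times G\to G$, are weak second-order definable by means of sequences of partial sums. In the unital case $[1]$ is the largest element of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{T.rigid}]
(1) The irrational rotation algebra $A_\theta$ is nuclear, and $V(A_\theta)$ is the positive cone of $\bbZ+\theta\bbZ\subseteq\bbR$, with $[1]=1$ (\cite{Rie}, \cite[Chapter~VI]{Dav}). So $A_\theta$ is admissible, as is the AF algebra with the same invariant. Both algebras depend only on $\pm\theta$ modulo $\bbZ$, and we may assume that $0<\theta<1/2$.

Then $\theta$ is the only $g\in G$ such that $0<2g<1$ and $G=\bbZ1+\bbZ g$. Each inequality $m\theta<n$ is therefore expressed by a weak second-order sentence independent of $\theta$. By Lemma~\ref{L.wso} and Theorem~\ref{T.def}, the theory of either algebra determines $\theta$.

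On the other hand, the dense subgroups $G$ of $\bbR$ with prescribed finite indices $[G:pG]$, for $p$ prime, have one complete theory as ordered groups. This theory eliminates quantifiers once predicates for divisibility by each integer are added (\cite{RZ}, \cite{Wei}). For $\bbZ+\theta\bbZ$ the indices are $p^2$, and the quantifier-free type of $1$ does not depend on $\theta$.

(2) Let $B$ be an AF algebra elementarily equivalent to the UHF algebra~$A$. Then $B$ is unital and includes unital copies of arbitrarily large full matrix algebras, so it has no finite-dimensional representations. By Theorem~\ref{T.main} and Lemma~\ref{L.wso}, the group $K_0(B)$ is simple and has rank one. Hence $B$ is UHF. It includes the same unital full matrix algebras as $A$, so $B\cong A$.

(3) One weak second-order sentence says that $G$ has a maximal linearly independent $n$-tuple with respect to which $G$, $G^+$ and $\Sigma$ are the given subsets of $\bbQ^n$. Apply Theorem~\ref{T.simple} and Elliott's theorem.
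\end{proof}

\section{Prime models}\label{S.prime}

We use the following facts about complete types over the empty set (\cite[\S12]{BBHU}, see also \cite[\S4]{CCF}). A type is principal if and only if it is realized in every model of the theory. In that case the distance to its set of realizations is a uniform limit of formulas. A separable model is prime if and only if it is atomic, that is, realizes only principal types. For this it suffices that the tuples with principal types be dense.

\begin{thm}\label{T.prime}
Let $A$ be an AF algebra with no finite-dimensional representations.
\begin{enumerate}
\item Let $F$ be finite-dimensional and let $\iota\colon F\to A$ be a *-homomorphism. The type of $\iota(\bar e)$ in $A$ is principal if and only if the type of $[\iota]$ in $\Ks(A)$ is isolated.
\item The algebra $A$ is a prime model if and only if $\Ks(A)$ is an atomic model.
\end{enumerate}
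\end{thm}

\begin{proof}
(1) Let $X_F$ be the definable set of all images of $\bar e$ under *-homomorphisms.

Suppose that $\Phi$ isolates the type of $[\iota]$. Let $\phi$ be given by Theorem~\ref{T.def}, and evaluate it on the images of the projections $e^{(l)}_{11}$. On $X_F(A)$ the formula $\phi$ takes only the values $0$ and $1$, and it takes the value $0$. By Proposition~\ref{P.back}, every formula has the same value on all zeros of $\phi$ in $X_F(A)$. Since $X_F$ is definable, these statements are part of the theory of $A$. So the type of $\iota(\bar e)$ is realized in every model.

Conversely, suppose that this type is principal. There is $\e>0$ such that any two members of $X_F(A)$ at distance less than $\e$ are unitarily conjugate. On $X_F(A)$ the distance to the set of realizations is therefore either $0$ or at least~$\e$. Approximate this distance within $\e/5$ by a formula, and apply Proposition~\ref{P.back} with $\e/5$. We obtain a formula $\Phi$ that holds of $[\iota']$ if and only if $\iota'(\bar e)$ and $\iota(\bar e)$ have the same type. Add the conjunct $\sum_ld_lv_l\in\Sigma$, so that every tuple satisfying $\Phi$ has the form $[\iota']$. By Theorem~\ref{T.def} all these tuples have the same type in $\Ks(A)$. Hence $\Phi$ isolates the type of $[\iota]$.

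(2) Every finite tuple in $\Ks(A)$ consists of terms in some $[\iota]$. Every finite tuple in $A$ can be approximated by linear combinations of some $\iota(\bar e)$. So (2) follows from (1).
\end{proof}

By Lemma~\ref{L.wso}, an infinite-dimensional simple AF algebra is thus a prime model exactly when the weak second-order type of each tuple in its scaled dimension group is isolated. It was also asked in \cite{CCF} whether the theory of every C*-algebra has an atomic model. This fails already for simple AF algebras.

\begin{prop}\label{P.noatomic}
There is a simple unital AF algebra whose theory has no atomic model.
\end{prop}

\begin{proof}
For $\theta\in\bbR^2/\bbZ^2$ such that $1,\theta_1,\theta_2$ are rationally independent, let $G_\theta=\bbZ+\theta_1\bbZ+\theta_2\bbZ\subseteq\bbR$, with order unit $1$. Let $B_\theta$ be the corresponding simple unital AF algebra. Each weak second-order sentence holds on a Borel set of $\theta$, and this set is invariant under the ergodic action of $\mathrm{GL}_2(\bbZ)$. So almost all $G_\theta$ have the same weak second-order theory. By Theorem~\ref{T.simple} we can find $\theta$ and $\theta'$ such that $B_\theta$ and $B_{\theta'}$ are elementarily equivalent but $G_\theta\neq G_{\theta'}$.

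Let $\phi(x_1,x_2)$ be the formula that Lemma~\ref{L.wso} and Theorem~\ref{T.def} attach to the statement that $1,v_1,v_2$ generate $G$. Every model of the theory of $B_\theta$ has a pair of projections on which $\phi$ vanishes. In an atomic model the type of such a pair would be principal, and so it would be realized in both $B_\theta$ and $B_{\theta'}$. By Theorem~\ref{T.def} this type decides all inequalities $mv_i<n\cdot1$. The two realizations would therefore have the same classes in $\bbR$, and this would give $G_\theta=G_{\theta'}$.
\end{proof}

\section{Concluding remarks}

By Proposition~\ref{P.back}, the `if' parts of Theorem~\ref{T.main} hold for all AF algebras. We have not settled the converse for algebras with finite-dimensional representations, where Lemma~\ref{L.small}~(1) fails. A complete invariant for such algebras would have to account for how much the theory of $M_n(\bbC)$ can say about $n$, uniformly in $n$.

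Theorem~\ref{T.def} makes no use of $K_1$ or of traces. Does Theorem~\ref{T.simple} hold for all stably finite classifiable C*-algebras of real rank zero once $K_1$ is added to the invariant? What takes the place of $\Ks(A)$ when projections do not separate traces? Finally, exactness was needed only in Lemma~\ref{L.finite}. Can it be omitted from Theorem~\ref{T.def}?

\end{document}
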